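# A short proof of the extension theorem for assembly maps with twisted coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambleton, Pedersen and Rosenthal proved that injectivity and surjectivity of the Farrell–Jones assembly maps with twisted coefficients pass to group extensions, provided assembly is an isomorphism for the preimages of the subgroups in the quotient's family. We give a short proof of their theorem for arbitrary families, in both $K$- and $L$-theory. It consists of two inclusions of full subcategories and one bisimplicial spectrum, realized in its two directions.

## 1. The theorem and earlier proofs

A *family* of subgroups is a set of subgroups closed under conjugation and passage to subgroups. For a group $G$, a family $\mathcal F$ and an additive category $\mathcal A$ with right $G$-action, let $\mu(G,\mathcal F,\mathcal A)$ denote the assembly map in nonconnective $K$-theory or in $L^{-\infty}$-theory. Its definition is recalled in §2. In $L$-theory all coefficient categories carry an involution. For $P\le G$ put $\mathcal F|_P=\{H\in\mathcal F: H\le P\}$.

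**Theorem.** *Let $\pi\colon G\to K$ be a surjective homomorphism and $\mathcal A$ an additive category with right $G$-action. Let $\mathcal F$ and $\mathcal V$ be families of subgroups of $G$ and $K$. Assume that*

1. *$\pi(H)\in\mathcal V$ for every $H\in\mathcal F$;*
2. *$\mu(P,\mathcal F|_P,\mathcal A)$ is a weak equivalence for every $P=\pi^{-1}(V)$ with $V\in\mathcal V$.*

*Then there is an additive category $\mathcal B$ with right $K$-action, depending only on $\pi$ and $\mathcal A$, such that*
$$\mu(G,\mathcal F,\mathcal A)\quad\text{and}\quad \mu(K,\mathcal V,\mathcal B)$$
*are isomorphic as arrows in the stable homotopy category.*

*In particular, if the assembly map for $(K,\mathcal V)$ is injective (respectively surjective) on homotopy groups for all coefficients, then so is $\mu(G,\mathcal F,\mathcal A)$.*

The last sentence is the main theorem of Hambleton–Pedersen–Rosenthal [HPR, Theorem 4.7]. For the families of virtually cyclic subgroups, condition 1 is automatic, and we obtain their Theorem A. Their Theorem B follows from a small variation, given in §4.

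### Earlier proofs

The proof in [HPR] follows Oyono-Oyono's argument for the Baum–Connes conjecture [O]. It uses continuously controlled categories, the auxiliary groups $G\times K$ and $G\times V$, and a partial assembly map.

The simplest earlier proof I know combines two theorems. The pullback theorem of Bartels–Reich [BR, Proposition 4.2] passes from $(K,\mathcal V)$ to $(G,\pi^*\mathcal V)$, where $\pi^*\mathcal V=\{H:\pi(H)\in\mathcal V\}$. The transitivity principle ([FJ, Theorem A.10], [BL1]) then passes from $\pi^*\mathcal V$ to $\mathcal F$. Bartels–Lück take this route in [BL2], and Bunke–Kasprowski–Winges prove the corresponding inheritance results for $\infty$-categorical coefficients [BKW, §8].

Written out, this route has five ingredients:

- (a) an identification of an iterated crossed product with a crossed product for $G\times K$ [BR, Proposition 2.8(i)];
- (b) an equivalence dividing out a normal subgroup that acts freely [BR, Proposition 2.8(ii)];
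- (c) a comparison of $K$-equivariant and $G$-equivariant homology along $\pi$;
- (d) induction isomorphisms $H^P_*(X)\cong H^G_*(G\times_PX)$ for $P$-CW complexes $X$;
- (e) an induction over equivariant cells, applied to a product of classifying spaces.

### What is new

The contribution is the proof. The statement, including the isomorphism of arrows, can also be extracted from the route above.

We compare $(G,\mathcal F)$ with $(K,\mathcal V)$ directly, using neither the pullback theorem nor the transitivity principle.

- Ingredients (a) and (b) are replaced by a regrouping of one direct sum, formula (4). The point is to construct the comparison functor in the direction opposite to that of [BR], where it is just the inclusion of a full subcategory.
- Ingredients (c), (d) and (e) are replaced by one bisimplicial spectrum and an elementary description of the orbits lying over $G/P$.

The proof involves no product group, intermediate family, classifying space or excision argument. Only transitive $G$-sets occur, so no direct sums have to be chosen and all diagrams commute strictly.

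Two ideas are borrowed. The category $\mathcal B$ is, up to equivalence, the induced category of [BR]. Realizing a bisimplicial object in two ways is the device in Quillen's proof of his Theorem A [Q], which also underlies Segal's pushdown theorem (see [HV]). We carry out the argument in full.

## 2. Definitions

### Coefficients

Additive categories are small. A right $G$-action consists of additive functors $g^*$ with $1^*=\mathrm{id}$ and $(gh)^*=h^*g^*$. In $L$-theory, as in [HPR], an involution is a contravariant additive functor $\#$ with $\#\#=\mathrm{id}$. Functors, including the $g^*$, are required to commute with it.

Let $E$ be $\mathbb K^{-\infty}$ or $\mathbb L^{-\infty}$. The proof of the theorem uses only one property of this functor to spectra (see [BR, §§3–5]):

**(E)** $E$ sends equivalences of categories to weak equivalences.

For a left $G$-set $S$, let $\mathcal A_G[S]$ be the following category. Its objects are pairs $(a,s)$ with $a\in\mathcal A$ and $s\in S$, and
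$$\operatorname{Hom}\big((a,s),(b,t)\big)=\bigoplus_{g\in G,\ gs=t}\operatorname{Hom}_{\mathcal A}(a,g^*b).\tag{1}$$
Write $g\cdot f$ for the element $f$ of the summand indexed by $g$. Composition is bilinear, with
$$(g'\cdot f')\circ(g\cdot f)=g'g\cdot\big(g^*(f')\circ f\big).\tag{2}$$
In $L$-theory, the involution is $(a,s)^\#=(a^\#,s)$ and $(g\cdot f)^\#=g^{-1}\cdot (g^{-1})^*(f^\#)$.

A $G$-map $u\colon S\to S'$ induces the functor $(a,s)\mapsto(a,u(s))$, which leaves the symbols $g\cdot f$ unchanged. This functor commutes with the involution.

We will repeatedly use the isomorphism
$$g\cdot\mathrm{id}\colon (g^*a,s)\xrightarrow{\ \cong\ }(a,gs),\tag{3}$$
whose inverse is $g^{-1}\cdot\mathrm{id}$. If $S$ is transitive, it shows that every object is isomorphic to one over any prescribed point $s$. Since $(a\oplus b,s)$ is a direct sum of $(a,s)$ and $(b,s)$, the category $\mathcal A_G[S]$ is then additive. It is the model used in [BL2] for the category $\mathcal A*_GS$ of [BR].

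### Homotopy colimits

We use spectra of pointed simplicial sets, passing to singular complexes if necessary. The realization $|\cdot|$ of a simplicial spectrum is its levelwise diagonal. Hence a bisimplicial spectrum can be realized in either order, with the same result.

For a functor $F$ from a small category $\mathcal C$ to spectra,
$$\operatorname*{hocolim}_{\mathcal C}F=\Big|\,[p]\mapsto\bigvee_{c_0\to\cdots\to c_p}F(c_0)\Big|.$$
We use three textbook facts (see [H] and [Q, §1]).

**(H1)** A map of simplicial spectra that is a weak equivalence in each simplicial degree realizes to a weak equivalence. In particular, homotopy colimits preserve objectwise weak equivalences.

**(H2)** An equivalence of categories $u\colon\mathcal C'\to\mathcal C$ induces a weak equivalence $\operatorname{hocolim}_{\mathcal C'}Fu\to\operatorname{hocolim}_{\mathcal C}F$.

**(H3)** The nerve $N\mathcal C$ of a category with an initial object is contractible.

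### The assembly map

Let $\operatorname{Or}(G,\mathcal F)$ be the category of $G$-sets $G/H$ with $H\in\mathcal F$, and $G$-maps. The projections $S\to\mathrm{pt}$ induce the assembly map
$$\mu(G,\mathcal F,\mathcal A)\colon\ \operatorname*{hocolim}_{S\in\operatorname{Or}(G,\mathcal F)}E(\mathcal A_G[S])\longrightarrow E(\mathcal A_G[\mathrm{pt}]).$$

This is one of the standard equivalent definitions. On homotopy groups it is the map $H^G_*(E_{\mathcal F}G;E_{\mathcal A})\to H^G_*(\mathrm{pt};E_{\mathcal A})$ of [BR], by [DL, §5]. Up to a shift of degree by one, it is also the continuously controlled assembly map; see [HP], and [BR, §7] and [BL3] for coefficients. The same identification is made in [HPR, §1]. These comparisons of definitions concern one group at a time and play no role in the argument below.

## 3. Proof of the theorem

Regard every $K$-set as a $G$-set through $\pi$. Since $\pi$ is onto, transitive $K$-sets are transitive $G$-sets. Put
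$$\mathcal I=\operatorname{Or}(G,\mathcal F),\qquad \mathcal J=\operatorname{Or}(K,\mathcal V),\qquad F(S)=E(\mathcal A_G[S]).$$
The projections to a point give two maps
$$\mu\colon\operatorname*{hocolim}_{\mathcal I}F\to F(\mathrm{pt}),\qquad \nu\colon\operatorname*{hocolim}_{\mathcal J}F\to F(\mathrm{pt}).$$
The first is $\mu(G,\mathcal F,\mathcal A)$ by definition.

### Step 1. The map $\nu$ is an assembly map for $K$

Let $\mathcal B=\mathcal A_G[K]$. Right translations of $K$ are $G$-maps, so they define a right $K$-action on $\mathcal B$:
$$k^*(a,x)=(a,xk),\qquad k^*(g\cdot f)=g\cdot f.$$

For a transitive $K$-set $T$, define $j\colon\mathcal A_G[T]\to\mathcal B_K[T]$ by
$$j(a,t)=\big((a,1),t\big),\qquad j(g\cdot f)=\pi(g)\cdot(g\cdot f).$$
Here, for $f\colon a\to g^*b$, the inner $g\cdot f$ is read as a morphism $(a,1)\to(b,\pi(g))=\pi(g)^*(b,1)$ of $\mathcal B$.

The functors $k^*$ leave the symbols $g\cdot f$ unchanged. By (2) and the formula for $\#$, it follows that $j$ preserves composition and the involution. It is strictly natural in $T$.

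The functor $j$ is fully faithful, because on morphisms it just sorts the summands of (1) by the value of $\pi(g)$:
$$\bigoplus_{g:\ \pi(g)s=t}\operatorname{Hom}_{\mathcal A}(a,g^*b)
=\bigoplus_{k:\ ks=t}\ \bigoplus_{g:\ \pi(g)=k}\operatorname{Hom}_{\mathcal A}(a,g^*b)
=\bigoplus_{k:\ ks=t}\operatorname{Hom}_{\mathcal B}\big((a,1),k^*(b,1)\big).\tag{4}$$
It is essentially surjective, because (3), applied in $\mathcal B_K[T]$, gives
$$\big((a,k),t\big)=\big(k^*(a,1),t\big)\cong j(a,kt).$$

Thus $E(j)\colon F(T)\to E(\mathcal B_K[T])$ is a natural weak equivalence on transitive $K$-sets, including $T=\mathrm{pt}$. By (H1), it identifies $\nu$ with $\mu(K,\mathcal V,\mathcal B)$.

### Step 2. A restatement of condition 2

Let $T=K/V\in\mathcal J$. As a $G$-set, $T=G/P$ with $P=\pi^{-1}(V)$. Let $\mathcal I/T$ be the category of $G$-maps $S\to T$ with $S\in\mathcal I$. We claim that the map they induce,
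$$\lambda_T\colon\operatorname*{hocolim}_{(S\to T)\in\mathcal I/T}F(S)\longrightarrow F(T),$$
is a weak equivalence.

Every $P$-map $P/H\to P/H'$ extends uniquely to a $G$-map $G/H\to G/H'$. This defines a functor
$$\operatorname{Or}(P,\mathcal F|_P)\to\mathcal I/T,\qquad P/H\mapsto(G/H\to G/P).$$
It is fully faithful, since a $G$-map over $G/P$ restricts to the fibres over the base point, which are $P/H$ and $P/H'$. To see that it is essentially surjective, take $S\to T$ and a point $s\in S$ over the base point. Its stabilizer $H$ lies in $\mathcal F|_P$, and $gH\mapsto gs$ is an isomorphism $G/H\to S$ over $T$.

For every $H\le P$, the natural inclusion
$$\mathcal A_P[P/H]\subset\mathcal A_G[G/H]$$
is also an equivalence. It is full because an element of $G$ carrying a point of $P/H$ into $P/H$ lies in $P$. It is essentially surjective by (3), and it commutes with the involution.

By (E), (H1) and (H2), these equivalences, including the one for $H=P$, identify $\mu(P,\mathcal F|_P,\mathcal A)$ with $\lambda_T$. The claim now follows from condition 2.

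### Step 3. Comparison of $\mu$ and $\nu$

Define a bisimplicial spectrum by
$$W_{p,q}=\bigvee_{S_0\to\cdots\to S_p\to T_0\to\cdots\to T_q}F(S_0).$$
Here $S_0\to\cdots\to S_p$ is a chain in $\mathcal I$, $T_0\to\cdots\to T_q$ is a chain in $\mathcal J$, and $S_p\to T_0$ is a $G$-map. A face map omits one $S_i$ or one $T_i$ and composes the adjacent arrows. When $S_0$ is omitted, it also applies $F(S_0\to S_1)$. Degeneracies insert identities.

Let $\alpha$ forget the $T$'s. Let $\beta$ forget the $S$'s and apply $F(S_0\to T_0)$. Both respect faces and degeneracies, and they give a square
$$\begin{array}{ccc}
|W| & \xrightarrow{\ \ \beta\ \ } & \operatorname{hocolim}_{\mathcal J}F\\[4pt]
{\scriptstyle\alpha}\big\downarrow & & \big\downarrow{\scriptstyle\nu}\\[4pt]
\operatorname{hocolim}_{\mathcal I}F & \xrightarrow{\ \ \mu\ \ } & F(\mathrm{pt}).
\end{array}$$
The square commutes: on each summand $F(S_0)$, both composites are $F(S_0\to\mathrm{pt})$.

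*The map $\alpha$ is a weak equivalence.* Fix $p$ and realize in $q$. Then $\alpha$ becomes the wedge, over all chains $S_0\to\cdots\to S_p$, of the projections
$$F(S_0)\wedge N(S_p/\mathcal J)_+\longrightarrow F(S_0),$$
where $S_p/\mathcal J$ is the category of $G$-maps $S_p\to T$ with $T\in\mathcal J$.

Write $S_p=G/H$. By condition 1, the map $G/H\to K/\pi(H)$ is an object of this category. It is initial, because $G$-maps $G/H\to T$ and $K$-maps $K/\pi(H)\to T$ both correspond to points of $T$ fixed by $\pi(H)$. Now apply (H3) and (H1).

*The map $\beta$ is a weak equivalence.* Fix $q$ and realize in $p$. Then $\beta$ becomes the wedge, over all chains $T_0\to\cdots\to T_q$, of the maps $\lambda_{T_0}$. Now apply Step 2 and (H1).

Hence $\mu=\nu\circ\beta\alpha^{-1}$ in the stable homotopy category, and $\beta\alpha^{-1}$ is invertible. Together with Step 1, this proves the theorem. $\qquad\blacksquare$

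**Remark.** The proof never uses that $\mathcal F$ and $\mathcal V$ are closed under subgroups. The theorem therefore holds for arbitrary conjugation-invariant sets of subgroups, and for every functor $E$ satisfying (E).

## 4. Complement: homomorphisms that are not surjective

This section is not needed for the theorem. It shows that the same argument gives [HPR, Theorem B].

We use one more standard property of $K$- and $L$-theory, which follows from their compatibility with finite products and filtered unions. Let $\mathcal C_i$ be full additive subcategories of an additive category $\mathcal C$, invariant under the involution if there is one. Suppose that there are no nonzero morphisms between different $\mathcal C_i$, and that every object of $\mathcal C$ is isomorphic to a finite sum of their objects. Then $\bigvee_iE(\mathcal C_i)\to E(\mathcal C)$ is a weak equivalence.

**Proposition.** *The theorem holds for every homomorphism $\pi\colon G\to K$.*

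*Proof.* Let $\mathcal B$ be the additive completion of $\mathcal A_G[K]$. Its objects are finite sequences of objects and its morphisms are matrices. It inherits the $K$-action and the involution.

Let $T$ be a transitive $K$-set, with $G$-orbits $U_i$. The functor $j\colon\mathcal A_G[T]\to\mathcal B_K[T]$ is still fully faithful by (4). By (3), every object of its target is isomorphic to a finite sum of objects in its image. By (1), there are no nonzero morphisms between objects over different $U_i$. Hence $j$ induces a weak equivalence
$$\bigvee_iF(U_i)\xrightarrow{\ \simeq\ }E(\mathcal B_K[T]).\tag{5}$$

Now let $T=K/V$ with $V\in\mathcal V$. Then $\mathcal I/T=\coprod_i\mathcal I/U_i$, and each $U_i$ is isomorphic to $G/\pi^{-1}(kVk^{-1})$ for some $k\in K$. Step 2 applies to each $U_i$. Combined with (5), it shows that
$$\operatorname*{hocolim}_{\mathcal I/T}F\longrightarrow E(\mathcal B_K[T])$$
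is a weak equivalence.

Repeat Step 3 with the same $W$ and $\alpha$, defining $\beta$ by the functors $\mathcal A_G[S_0]\to\mathcal A_G[T_0]\to\mathcal B_K[T_0]$. As before, $\alpha$ and $\beta$ are weak equivalences, and
$$\mu(K,\mathcal V,\mathcal B)\circ\beta=E(j)\circ\mu(G,\mathcal F,\mathcal A)\circ\alpha,$$
where $E(j)$ is the weak equivalence (5) for $T=\mathrm{pt}$. $\qquad\blacksquare$

For $\mathcal F=\pi^*\mathcal V$, condition 1 holds by definition. Condition 2 holds because $P/P$ is then a terminal object of $\operatorname{Or}(P,\mathcal F|_P)$, and a homotopy colimit over a category with a terminal object is weakly equivalent to the value there. This recovers the pullback theorem [BR, Proposition 4.2], and with it [HPR, Theorem B].
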